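\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}^1}
\newcommand{\Cb}{C_{b,Lip}(\Omega)}
\newcommand{\qv}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\suc}{succ}

\title{A characterization of the sublinear expectations\\ that admit a variational representation}
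\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when the variational representation
\[
\log\E\big[e^{f(B)}\big]=\sup_h\E\left[f\Big(B+\int_0^\cdot d\qv B_s\,h_s\Big)-\frac12\int_0^1h_s\cdot(d\qv B_s\,h_s)\right]
\]
is valid. Here $\E$ is the upper expectation of an arbitrary weakly compact convex family of laws of $d$-dimensional continuous local martingales, and $f$ ranges over the bounded functions in its domain. Osuka and Gao proved the representation for nondegenerate $G$-Brownian motion. We show that it holds if and only if the family is defined by an almost sure constraint on the quadratic variation and on auxiliary decisions with deadlines. Equivalently, the family is invariant under Girsanov transformations and is generated by laws with the predictable representation property. As an application, a single martingale law satisfies the representation only if it is Gaussian.
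\end{abstract}

\noindent\textbf{Keywords}: $G$-Brownian motion, variational representation, Girsanov transformation, extremal martingale laws.

\section{Introduction}

In Peng's theory of sublinear expectations, a probability measure on the space of continuous paths is replaced by a family $\cP$, and its expectation by $\E=\sup_{P\in\cP}E_P$. The basic example is $G$-expectation \cite{Peng}, under which the canonical process $B$ is called $G$-Brownian motion. By \cite{DHP,DNS}, it arises when $\cP$ consists of all martingale laws for which $d\qv B_t/dt$ stays in a fixed compact convex set of matrices. Assuming these matrices to be uniformly positive definite, Osuka \cite[Theorem~3.1]{Osuka} and Gao \cite[Theorem~3.1]{Gao} extended the formula of Bou\'e and Dupuis \cite{BD} as follows: for every bounded $f$ in the domain of $\E$,
\begin{equation}\label{main}
\log\E\big[e^{f(B)}\big]=\sup_h\E\left[f\Big(B+\int_0^\cdot d\qv B_s\,h_s\Big)-\frac12\int_0^1h_s\cdot(d\qv B_s\,h_s)\right].
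\end{equation}
Both authors noted that \eqref{main} would follow from a representation under general continuous martingale laws, and that none was available (\cite[Remark~2.2]{Osuka}, \cite[Remark~3.1]{Gao}).

In this paper we find all weakly compact convex families $\cP$ of continuous local martingale laws for which \eqref{main} holds. We assume no nondegeneracy, no absolute continuity of $\qv B$, no independence of increments and no time consistency. Theorem~\ref{tmain} states that \eqref{main} holds if and only if $\cP$ is the set of laws of all continuous martingales $M$ satisfying
\[
\big((Y_i)_i,\qv M\big)\in C\quad\text{a.s.}
\]
for some finite-valued random variables $Y_i$, each known at its deadline $\tau_i$. The compact set $C$ and the deadlines are the parameters of the family. Thus the variance may obey any compact path constraint, and it may have to be fixed in advance. The constraint may involve neither the path of $M$ nor the probabilities of the choices. The theorem also gives an intrinsic criterion: $\cP$ is invariant under Girsanov transformations and is generated by laws with the predictable representation property. Moreover, the inequality $\le$ in \eqref{main}, for Lipschitz cylinder functions alone, already forces this structure.

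The main use of \eqref{main} is the derivation of Laplace principles, and the theorem makes it available for degenerate, singular and path-constrained variances. It also answers the question behind the two remarks above: a single law satisfies \eqref{main} only if its quadratic variation is deterministic. Other extensions of the Bou\'e--Dupuis formula go in different directions. Hariya and Watanabe \cite{HW} relax the boundedness of $f$ on Wiener space. Hartmann \cite{Hart} treats diffusions, and Criens and Fuchs \cite{CF} treat controlled equations with path-dependent coefficients. Those formulas are tied to a stochastic differential equation, whereas \eqref{main} shifts the path itself; Remark~\ref{state} shows that the distinction matters. We keep the class of functionals of \cite{Osuka}. We do not treat families that are not tight, or laws under which $B$ has a drift.

The sufficiency of the intrinsic criterion is proved by the entropy argument of \cite{BD} and the inversion of simple shifts used in \cite{Zhang,Osuka}. Necessity is the main difficulty. Testing \eqref{main} on logarithms of Girsanov densities yields invariance, a notion which for a single law is that of Vostrikova and Yor \cite{VY} in their study of Ocone martingales. The formula also shows that each functional is almost a stochastic integral under some almost optimal law, which depends on the functional. A penalization over many scales, followed by a nested-slice argument of Baire type, produces one law that works for all functionals. The set $C$ is then read off from iterated conditional supports, a finite analogue of the iterated conditional laws of Hoover and Keisler \cite{HK}. To verify it, we show that a martingale can be changed slightly so that all decisions are known a little in advance (Proposition~\ref{advance}). This step plays the part of the discretization in \cite[Proposition~3.5]{DNS}, but it preserves the quadratic variation exactly.

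Section~\ref{s2} contains definitions and basic lemmas. In Section~\ref{s3} we state the theorem. After a preliminary result in Subsection~\ref{s31}, we prove the necessity and sufficiency of the intrinsic criterion in Subsections~\ref{s32} and \ref{s33}, and the explicit description in Subsection~\ref{s34}. Section~\ref{s4} gives applications, and Section~\ref{s5} proves Proposition~\ref{advance}.

Throughout, $\lip(g)$ is the Lipschitz constant of $g$, the norm of a matrix is its operator norm, and $ZP$ is the measure with density $Z$ with respect to $P$. Continuous local martingales called $B$ or $M$ start at $0$.

\section{Martingale laws and related stochastic analysis}\label{s2}

\subsection{Upper expectations over martingale laws}

Let $\Omega$ be the space of continuous paths $\omega:[0,1]\to\R^d$ with $\omega_0=0$, with the supremum norm $\|\cdot\|$, and let $B$ be the canonical process. Let $\A$ be the space of continuous paths $a$ of symmetric $d\times d$ matrices such that $a_0=0$ and $a_t-a_s$ is nonnegative definite for $s\le t$, with the uniform topology. By \cite{Kar}, there is a Borel map $\qv B:\Omega\to\A$ which, applied to the paths of any continuous semimartingale, gives its quadratic variation.

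Let $\cM$ be the convex set of laws under which $B$ is a local martingale. Its extreme points are called \emph{extremal}. Under $P\in\cM$, we write $\{\cF_t\}$ for the usual augmentation of the natural filtration. For $a\in\A$, let $\gamma_a\in\cM$ be the Gaussian law with independent increments and $\qv B=a$. We use two classical facts.
\begin{enumerate}[(F1)]
\item A family of continuous local martingales is tight if and only if the family of their quadratic variations is tight \cite[Chapter~VI, Sections~4 and 6]{JS}.
\item If $P$ is extremal, every $P$-martingale is the sum of a constant and a stochastic integral with respect to $B$ (Jacod--Yor; see \cite[Chapter~XI]{Jacod}).
\end{enumerate}

From now on, $\cP\subset\cM$ is nonempty, convex and weakly compact, and $\E=\sup_{P\in\cP}E_P$. A property holds \emph{q.s.} if it holds $P$-a.s.\ for all $P\in\cP$. Let $\Cb$ be the set of bounded Lipschitz functions of finitely many coordinates $B_{t_i}$. The domain $\cL$ of $\E$ is the vector lattice of Borel functions $f$ with $\inf_{g\in\Cb}\E|f-g|=0$. For $f\in\cL$, the map $P\mapsto E_P[f]$ is continuous on $\cP$.

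By the Hahn--Banach theorem, a law $Q$ belongs to the closed convex hull of a tight family $\mathcal Q$ if and only if
\begin{equation}\label{sep}
E_Q[g]\le\sup_{P\in\mathcal Q}E_P[g]\quad\text{for all }g\in\Cb\text{ that use only dyadic times.}
\end{equation}

\subsection{Girsanov transformations}

For a predictable $\R^d$-valued process $h$, put
\begin{gather*}
\Gamma(h)=\int_0^1h_s\cdot(d\qv B_s\,h_s),\qquad h\bullet B=\int_0^1h_s\cdot dB_s,\\
T^h(B)=B+\int_0^\cdot d\qv B_s\,h_s,\qquad D^h=\exp\big(h\bullet B-\tfrac12\Gamma(h)\big).
\end{gather*}
The process $T^h(B)$ has quadratic variation $\qv B$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\Big|\int_s^td\qv B_r\,h_r\Big|^2\le\tr(\qv B_t-\qv B_s)\int_s^th_r\cdot(d\qv B_r\,h_r).
\end{equation}

Let $\cH$ be the set of functions $\varphi(B_{t_1},\qv B_{t_1},\dots,B_{t_n},\qv B_{t_n})$ with $\varphi$ continuous and of at most linear growth. Let $\cS$ be the set of step processes $\sum_k\xi_k\one_{(t_k,t_{k+1}]}$ whose coefficients $\xi_k$ are bounded continuous functions of finitely many values of $(B,\qv B)$ on $[0,t_k]$. Let $\cU(P)$ be the set of all predictable $h$ with $E_P[\Gamma(h)]<\infty$. The right-hand side of \eqref{main}, for a small and for a large class of controls, is
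\begin{align*}
V_{\cS}(f)&=\sup_{h\in\cS}\E\big[f(T^h(B))-\tfrac12\Gamma(h)\big],\\
V(f)&=\sup_{P\in\cP}\ \sup_{h\in\cU(P)}E_P\big[f(T^h(B))-\tfrac12\Gamma(h)\big].
\end{align*}

If $\qv B$ is $P$-a.s.\ bounded and $H\in\cS$, then $D^HP$ is a probability measure. Let $P^H$ be the law of $T^{-H}(B)$ under it; by Girsanov's theorem, $P^H\in\cM$. We call $\cP$ \emph{invariant} if $\qv B$ lies q.s.\ in a compact set $K\subset\A$ and
\[
P^H\in\cP\quad\text{for all }P\in\cP,\ H\in\cS .
\]
Whenever such a set $K$ is at hand, we put $\Lambda=\max_{a\in K}\tr a_1$.

\begin{lem}\label{approx}
Let $P\in\cM$ satisfy $\tr\qv B_1\le\Lambda$ a.s., and let $h\in\cU(P)$. There are $h^n\in\cS$ with $E_P[\Gamma(h^n-h)]\to0$. If $\Gamma(h)$ is bounded, we may also require $D^{h^n}\to D^h$ in $L^2(P)$.
\end{lem}

\begin{proof}
First approximate $h$ by $h\one_{\{|h|\le m\}}$. By the monotone class theorem, a predictable process bounded by $m$ is in turn a limit in $L^2(dP\,d\tr\qv B)$ of elements of $\cS$ bounded by $m$. In both steps the exponentials converge in probability. If $\Gamma(h)$ is bounded, the values of $\Gamma$ are uniformly bounded in each step, by $\Gamma(h)$ and by $m^2\Lambda$ respectively. Hence the exponentials are bounded in $L^4(P)$ and converge in $L^2(P)$. Take a diagonal sequence.
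\end{proof}

\begin{lem}\label{dual}
Let $\cP$ be invariant. There is a bijection $(P,H)\mapsto(P',h)$ of $\cP\times\cS$ such that $T^h(B)$ has law $D^HP$ under $P'$, and $E_P[D^H\log D^H]=\frac12E_{P'}[\Gamma(h)]$. In particular, for bounded Borel $f$,
\begin{equation}\label{eqdual}
V_{\cS}(f)=\sup_{P\in\cP,\ H\in\cS}E_P\big[D^H(f-\log D^H)\big].
\end{equation}
\end{lem}

\begin{proof}
Regard $H\in\cS$ and $D^H$ as functions of $(\omega,a)\in\Omega\times\A$, and $T^{-H}$ as a map of $\Omega\times\A$ that fixes $a$. Take a partition containing all times used by $H$. At each partition point, $T^{-H}$ changes $\omega$ by a continuous function of the values of $\omega$ at earlier partition points and of $a$ at partition points up to the present one. So $T^{-H}$ can be inverted recursively, and $H^\dagger:=-H\circ(T^{-H})^{-1}$ belongs to $\cS$. Direct substitution gives
\[
T^{-H^\dagger}=(T^{-H})^{-1},\qquad H^{\dagger\dagger}=H,\qquad D^{H^\dagger}\circ T^{-H}=1/D^H .
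\]
Hence $(P,H)\mapsto(P^H,H^\dagger)$ is an involution of $\cP\times\cS$. Put $P'=P^H$ and $h=-H^\dagger$. Then $T^h(B)$ has law $D^HP$ under $P'$, and
\[
E_P[D^H\log D^H]=E_{P'}[-\log D^{-h}]=\tfrac12E_{P'}[\Gamma(h)].\qedhere
\]
\end{proof}

\begin{lem}\label{extremal}
Let $\cP$ be invariant, let $P\in\cP$ be extremal, and let $Q=ZP$ be a probability measure.
\begin{enumerate}[{\normalfont(i)}]
\item If $\log Z$ is bounded, there are $H^n\in\cS$ with $D^{H^n}\to Z$ in $L^2(P)$.
\item Let $\bar B$ be the martingale part of $B$ under $Q$. Then $\qv{\bar B}=\qv B$, and the law of $\bar B$ under $Q$ belongs to $\cP$.
\end{enumerate}
\end{lem}

\begin{proof}
By (F2), $Z_t:=E_P[Z|\cF_t]=1+\int_0^t\zeta_s\cdot dB_s$ for some $\zeta$. Under $Q$ this continuous process stays positive. By Girsanov's theorem, $\bar B=T^{-H}(B)$ with $H_t=\one_{\{Z_t>0\}}\zeta_t/Z_t$. For $N\ge2$, let
\[
\theta_N=1\wedge\inf\Big\{t:\ Z_t\notin(1/N,N)\ \text{ or }\int_0^t\zeta_s\cdot(d\qv B_s\,\zeta_s)\ge N\Big\},
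\]
and put $H_N=H\one_{[0,\theta_N]}$. Then $\Gamma(H_N)\le N^3$, $D^{H_N}=Z_{\theta_N}$ and $Q(\theta_N<1)\to0$. If $\log Z$ is bounded, then $Z_{\theta_N}\to Z$ boundedly, and Lemma~\ref{approx} gives (i).

For $g\in\Cb$, invariance, Lemma~\ref{approx} and \eqref{cs} give
\[
E_P\big[Z_{\theta_N}\,g(T^{-H_N}(B))\big]\le\E[g].
\]
The left-hand side differs from $E_Q[g(\bar B)]$ by at most $2\sup|g|\,Q(\theta_N<1)$. Now (ii) follows from \eqref{sep}.
\end{proof}

\subsection{Constraints on the quadratic variation}

A \emph{constraint} consists of countably many finite sets $S_i$, deadlines $\tau_i\in[0,1]$, and a nonempty compact set $C\subset\big(\prod_iS_i\big)\times\A$. We denote it simply by $C$. A \emph{solution} is a pair $(M,Y)$ on some filtered probability space, with filtration $\{\cG_t\}$, such that
\begin{itemize}
\item $M$ is a continuous $\{\cG_t\}$-local martingale;
\item $Y=(Y_i)$, where $Y_i$ is $S_i$-valued and $\cG_{\tau_i}$-measurable;
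\item $(Y,\qv M)\in C$ a.s.
\end{itemize}
Let $\cP(C)$ be the set of laws of $M$ over all solutions. We allow the index set to be empty. In that case $C$ is a compact set $K\subset\A$, and $\cP(K)=\{P\in\cM:\qv B\in K\ P\text{-a.s.}\}$. Taking $Y$ constant, we see that
\begin{equation}\label{gauss}
\gamma_a\in\cP(C)\quad\text{whenever }(y,a)\in C .
\end{equation}

\begin{lem}\label{PC}
The set $\cP(C)$ is convex, weakly compact and invariant.
\end{lem}

\begin{proof}
The laws of the triples $(M,Y,\qv M)$ are exactly the laws on $\Omega\times C$ under which $\omega_t$ and $\omega_t\omega_t^*-a_t$ are martingales, for the filtration generated by $\omega$, $a$ and the $y_i$ with $\tau_i\le t$. These laws are tight by (F1), and $\|\omega\|$ has uniformly bounded moments under them. The martingale conditions say that certain continuous functions of at most quadratic growth have mean zero. So these laws form a convex compact set, and so does its image $\cP(C)$.

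If $(M,Y)$ is a solution and $H\in\cS$, then $(T^{-H}(M),Y)$ is a solution under the equivalent measure with density $D^H(M)$. This proves invariance.
\end{proof}

\section{The variational representation and its range of validity}\label{s3}

\begin{thm}\label{tmain}
Let $\cP$ be a nonempty, convex and weakly compact set of continuous local martingale laws. The following are equivalent.
\begin{enumerate}[{\normalfont(a)}]
\item $\log\E[e^f]\le V(f)$ for every $f\in\Cb$.
\item $\log\E[e^f]=V_{\cS}(f)=V(f)$ for every bounded $f\in\cL$.
\item $\cP$ is invariant and is the closed convex hull of the extremal laws that it contains.
\item $\cP=\cP(C)$ for some constraint $C$.
\end{enumerate}
\end{thm}

Thus the validity of \eqref{main} does not depend on the class of controls, as long as it lies between the two classes above. We refer to (b) as \emph{the representation}. It clearly implies (a).

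\subsection{A preliminary result}\label{s31}

\begin{prop}\label{prelim}
Assume {\normalfont(a)}. Then $\qv B$ lies q.s.\ in a compact set $K\subset\A$. Moreover, $\cH\subset\cL$, and $\log\E[e^f]\le V(f)$ for all $f\in\cH$.
\end{prop}

\begin{proof}
\emph{Step 1: bounded $f\in\cH$.} Fix $c\ge0$. The word ``uniformly'' will refer to the pairs $(P,h)$ with $P\in\cP$ and $E_P[\Gamma(h)]\le c$. Put $X=T^h(B)$. By (F1) and \eqref{cs}, $(X_t,\qv B_t)$ is uniformly tight for each $t$.

Let $[X]^n_t=\sum_k\Delta_kX(\Delta_kX)^*$, where the increments are taken over the division of $[0,t]$ into $n$ equal parts. Let $\varpi_n$ denote the modulus of continuity at scale $1/n$. By It\^o's formula, each entry of $[B]^n_t-\qv B_t$ is the terminal value of a continuous local martingale with quadratic variation at most $4\varpi_n(B)^2\tr\qv B_1$. By \eqref{cs},
\[
\tr[X-B]^n_t\le\varpi_n(\tr\qv B)\,\Gamma(h).
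\]
By tightness, both bounds tend to $0$ in probability, uniformly. A continuous local martingale $N$ with $N_0=0$ satisfies $P(|N_t|>\ve)\le\delta/\ve^2+P(\qv N_t>\delta)$. Using the Cauchy--Schwarz inequality for the cross terms, we conclude that $[X]^n_t\to\qv B_t$ in probability, uniformly.

Let $f\in\cH$ be given by a bounded $\varphi$. Replace each $\qv B_{t_i}$ in $f$ by $[B]^n_{t_i}$. This gives a bounded continuous function of finitely many coordinates, which we approximate on a large compact set by a Lipschitz one. We obtain $g_n\in\Cb$ with $|g_n|\le\sup|\varphi|$ and $E_P|f(X)-g_n(X)|\to0$ uniformly. The case $h=0$ shows that $f\in\cL$ and $\E[e^{g_n}]\to\E[e^f]$. Controls with $E_P[\Gamma(h)]>4\sup|\varphi|$ do worse than $h=0$ in $V(f)$ and in $V(g_n)$. Taking $c=4\sup|\varphi|$, we get $V(g_n)\to V(f)$. So the inequality holds for $f$.

\emph{Step 2: the set $K$.} Let $O\subset\A$ be an open set determined by finitely many coordinates, and put $p=\sup_{P\in\cP}P(\qv B\in O)$. Choose continuous functions $0\le\phi_n\uparrow\one_O$ of the same coordinates. Shifts do not change the quadratic variation, so $V(\lambda\phi_n(\qv B))\le\lambda p$ for $\lambda>0$. Step~1 and monotone convergence give $pe^\lambda\le e^{\lambda p}$. Letting $\lambda\to\infty$, we find that $p\in\{0,1\}$.

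By (F1), there is a compact $K\subset\A$ with $P(\qv B\notin K)\le1/2$ for all $P\in\cP$. It is also compact, hence closed, for pointwise convergence at rational times. Its complement is therefore a countable union of sets $O$ as above. Each of them has $p\le1/2$, hence $p=0$. Thus $\qv B\in K$ q.s.

\emph{Step 3: general $f\in\cH$.} Doob's inequality and \eqref{cs} now give
\[
E_P\|X\|^2\le8\Lambda+2\Lambda E_P[\Gamma(h)].
\]
Let $f_N=(f\wedge N)\vee(-N)$. Since $|f_N(X)|\le|f(X)|\le c_1(1+\|X\|)$ for a constant $c_1$, one bound $c$ on $E_P[\Gamma(h)]$ suffices in computing $V(f)$ and all $V(f_N)$. For this $c$, we have $E_P|f(X)-f_N(X)|\to0$ uniformly. Hence $f\in\cL$ and $V(f_N)\to V(f)$, and Fatou's lemma finishes the proof.
\end{proof}

\subsection{Proof of the necessity}\label{s32}

In this subsection we assume (a) and prove (c). By Proposition~\ref{prelim}, for $\zeta\in\cS$ the integral $\zeta\bullet B$ belongs to $\cL$ and has mean zero under every $P\in\cP$.

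\begin{lem}\label{inv}
The family $\cP$ is invariant.
\end{lem}

\begin{proof}
Let $H\in\cS$, $g\in\Cb$ and $\ve>0$. The function
\[
f=\log D^H+\ve g(T^{-H}(B))
\]
belongs to $\cH$. For a control $h$, put $X=T^h(B)$ and $u=h-H(X)$, where $H(X)$ is $H$ evaluated along $(X,\qv B)$. Completing the square and using \eqref{cs}, we get
\begin{align*}
f(X)-\tfrac12\Gamma(h)&=H(X)\bullet B+\ve g(T^u(B))-\tfrac12\Gamma(u)\\
&\le H(X)\bullet B+\ve g(B)+\ve\lip(g)\sqrt{\Lambda\Gamma(u)}-\tfrac12\Gamma(u)\\
&\le H(X)\bullet B+\ve g(B)+\tfrac12\ve^2\lip(g)^2\Lambda .
\end{align*}
The stochastic integral has mean zero. For $P\in\cP$, Jensen's inequality and Proposition~\ref{prelim} therefore give
\[
\ve E_{P^H}[g]\le\log E_{P^H}[e^{\ve g}]=\log E_P[e^f]\le V(f)\le\ve\E[g]+\tfrac12\ve^2\lip(g)^2\Lambda .
\]
Divide by $\ve$, let $\ve\to0$ and apply \eqref{sep}.
\end{proof}

\begin{lem}\label{one}
For $g\in\cL$ and $\ve>0$, there are $P\in\cP$ and $\zeta\in\cS$ with
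\[
E_P\big|g-\E[g]-\zeta\bullet B\big|\le\ve .
\]
\end{lem}

\begin{proof}
By approximation and addition of a constant, we may assume that $g\in\Cb$ and $g\ge1$. Put $f=\log g$ and $Z=g/\E[g]$. Since $f$ is Lipschitz, Lemma~\ref{approx} and \eqref{cs} give $V(f)=V_{\cS}(f)$. By (a) and \eqref{eqdual}, for any $\eta>0$ there are $P\in\cP$ and $H\in\cS$ with
\[
E_P[D^H\log(D^H/Z)]\le\eta .
\]
We have $x\log(x/z)-x+z\ge(\sqrt x-\sqrt z)^2$ for $x,z>0$, and $E_P[Z]\le1=E_P[D^H]$. Hence $E_P[(\sqrt{D^H}-\sqrt Z)^2]\le\eta$, and so $E_P|D^H-Z|\le2\sqrt\eta$. Finally, $D^H-1$ is the stochastic integral of an element of $\cU(P)$. By Lemma~\ref{approx}, it is a limit in $L^2(P)$ of integrals of elements of $\cS$.
\end{proof}

The law in Lemma~\ref{one} is almost optimal for $g$, but it represents only $g$. The next lemma separates the function to be optimized from the function to be represented.

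\begin{lem}\label{two}
For $g,g'\in\cL$ and $\ve>0$, there are $P\in\cP$, $c\in\R$ and $\zeta\in\cS$ with
\[
E_P[g]\ge\E[g]-\ve,\qquad E_P|g'-c-\zeta\bullet B|\le\ve .
\]
\end{lem}

\begin{proof}
Choose an integer $N$ with $\eta:=(2\E|g'|+1)/N\le\ve/5$. By Lemma~\ref{one}, there is $\zeta_0\in\cS$ such that
\[
R:=\big|g-\E[g]-\zeta_0\bullet B\big|\in\cL
\]
has expectation at most $2^{-N}$ under some law in $\cP$. The numbers $\psi_k=\E[g'-2^kR]$ decrease in $k$, and they satisfy $\psi_0\le\E|g'|$ and $\psi_N\ge-\E|g'|-1$. Hence $\psi_{k-1}-\psi_k\le\eta$ for some $1\le k\le N$.

Apply Lemma~\ref{one} to $g'-2^kR$. We obtain $P\in\cP$ and $\zeta\in\cS$ with
\[
E_P\big|g'-2^kR-\psi_k-\zeta\bullet B\big|\le\eta .
\]
In particular $E_P[g'-2^kR]\ge\psi_k-\eta$, whence
\[
2^{k-1}E_P[R]=E_P[g'-2^{k-1}R]-E_P[g'-2^kR]\le\psi_{k-1}-\psi_k+\eta\le2\eta .
\]
It follows that $E_P|g'-\psi_k-\zeta\bullet B|\le5\eta$ and $E_P[g]\ge\E[g]-E_P[R]\ge\E[g]-2\eta$.
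\end{proof}

\begin{prop}
Condition {\normalfont(a)} implies {\normalfont(c)}.
\end{prop}

\begin{proof}
In view of Lemma~\ref{inv} and \eqref{sep}, it suffices to find, for $g\in\Cb$ and $\ve>0$, an extremal $P\in\cP$ with $E_P[g]\ge\E[g]-2\ve$.

Take a countable subset of $\Cb$ that determines probability measures, and a sequence $(g'_m)_{m\ge1}$ in which each of its members occurs infinitely often. Put $\ve_m=2^{-m}\ve$ and $g_0=g$. Given $g_{m-1}$, apply Lemma~\ref{two} to $g_{m-1}$, $g'_m$ and $\ve_m$, obtaining $c_m$ and $\zeta_m$. Set
\[
R_m=|g'_m-c_m-\zeta_m\bullet B|,\qquad g_m=g_{m-1}-R_m .
\]
Then $\E[g_m]\ge\E[g_{m-1}]-2\ve_m$. Let $P_n\in\cP$ maximize the expectation of $g_n$, and let $P$ be a limit point of $(P_n)$. For $n\ge m$,
\[
E_{P_n}[g_m]\ge E_{P_n}[g_n]=\E[g_n]\ge\E[g_{m-1}]-4\ve_m .
\]
Since $g_m\in\cL$, we get $E_P[g_m]\ge\E[g_{m-1}]-4\ve_m$. For $m=1$ this gives $E_P[g]\ge\E[g]-2\ve$. For every $m$ it gives $E_P[R_m]\le4\ve_m$.

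Suppose that $P'\in\cM$ and $P'\le2P$. The integrals $\zeta_m\bullet B$ have mean zero under both laws, so
\[
|E_{P'}[g'_m]-E_P[g'_m]|\le E_{P'}[R_m]+E_P[R_m]\le12\ve_m .
\]
Each test function recurs infinitely often, so $P'=P$. Thus $P$ is extremal.
\end{proof}

\subsection{Proof of the sufficiency}\label{s33}

\begin{prop}
Condition {\normalfont(c)} implies {\normalfont(b)}.
\end{prop}

\begin{proof}
Let $f\in\cL$ be bounded. We first show that $V(f)\le\log\E[e^f]$. Let $P\in\cP$ and $h\in\cU(P)$, and take $h^n\in\cS$ as in Lemma~\ref{approx}. By \eqref{cs}, the laws $Q_n$ of $T^{h^n}(B)$ under $P$ converge weakly to the law $Q$ of $T^h(B)$. By Lemma~\ref{dual}, $Q_n$ has relative entropy $\frac12E_P[\Gamma(h^n)]$ with respect to some $P_n\in\cP$. Let $P_\infty\in\cP$ be a limit point of $(P_n)$. Relative entropy is jointly lower semicontinuous \cite[Section~1.4]{DE}, so that of $Q$ with respect to $P_\infty$ is at most $\frac12E_P[\Gamma(h)]$. In particular $Q\ll P_\infty$, so $f(T^h(B))$ depends only on the q.s.\ class of $f$. The entropy inequality \cite[Section~1.4]{DE} gives
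\[
E_Q[f]-\tfrac12E_P[\Gamma(h)]\le\log E_{P_\infty}[e^f]\le\log\E[e^f].
\]

Next let $P\in\cP$ be extremal, and put $Z=e^f/E_P[e^f]$. By Lemma~\ref{extremal}(i), there are $H^n\in\cS$ with $D^{H^n}\to Z$ in $L^2(P)$. Then $D^{H^n}\log D^{H^n}\to Z\log Z$ in $L^1(P)$, and \eqref{eqdual} yields
\[
V_{\cS}(f)\ge E_P[Z(f-\log Z)]=\log E_P[e^f].
\]
Since $e^f\in\cL$, the map $P\mapsto E_P[e^f]$ is continuous and affine on $\cP$. By (c), its supremum over the extremal laws in $\cP$ is $\E[e^f]$. Hence $\log\E[e^f]\le V_{\cS}(f)\le V(f)$.
\end{proof}

\subsection{Proof of the explicit description}\label{s34}

It remains to prove that (c) and (d) are equivalent. Both directions use a backward recursion, which we set up first.

Consider a grid $s_j=j/J$ with $J=2^n$. For a path $x$, write $\Delta_jx=x_{s_j}-x_{s_{j-1}}$ and $x^{(j)}=(x_{s_1},\dots,x_{s_j})$. A \emph{tree} consists of
\begin{itemize}
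\item compact metric spaces $\T_0,\dots,\T_J$;
\item nonempty sets $\suc(z)\subset\T_{j+1}$, for $z\in\T_j$ and $j<J$, with closed graph;
\item continuous maps $\kappa$ from $\T_1,\dots,\T_J$ to the nonnegative definite matrices.
\end{itemize}
Let $g\in\Cb$ depend only on $B^{(J)}$, and let $\xi$ be a standard Gaussian vector. Put $v_J(z,x)=g(x)$. For $j<J$ and $x=(x_1,\dots,x_j)$, with $x_0=0$, put
\begin{align*}
w_j(z',x)&=E\big[v_{j+1}\big(z',(x,\,x_j+\kappa(z')^{1/2}\xi)\big)\big],\\
v_j(z,x)&=\max_{z'\in\suc(z)}w_j(z',x).
\end{align*}
By backward induction and Fatou's lemma, these functions are bounded and upper semicontinuous. They are $\lip(g)$-Lipschitz in $x$ for the norm $\max_i|x_i|$.

\begin{lem}\label{tree}
Let $M$ be a continuous $\{\cG_t\}$-martingale with bounded quadratic variation, and let $\ve\ge0$. Let $\Xi_0\in\T_0$ be $\cG_0$-measurable. For $j<J$, let $\Xi_{j+1}\in\suc(\Xi_j)$ be $\cG_{s_j}$-measurable, with $\|\Delta_{j+1}\qv M-\kappa(\Xi_{j+1})\|\le\ve$ a.s. Put
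\[
r_j=v_j(\Xi_j,M^{(j)})-w_j(\Xi_{j+1},M^{(j)})\ge0 .
\]
Then
\[
\Big|E[g(M)]-E[v_0(\Xi_0)]+\sum_{j<J}E[r_j]\Big|\le3J\lip(g)\sqrt{d\ve}.
\]
\end{lem}

\begin{proof}
Write $\kappa=\kappa(\Xi_{j+1})$. With an independent $\xi$, put
\[
U=\Delta_{j+1}M+\big(\kappa+\ve\,\mathrm{Id}-\Delta_{j+1}\qv M\big)^{1/2}\xi .
\]
For $\lambda\in\R^d$, the process $\exp(i\lambda\cdot M+\frac12\lambda\cdot\qv M\lambda)$ is a bounded martingale. Integrating out $\xi$, we deduce that, given $\cG_{s_j}$, the vector $U$ is centered Gaussian with covariance $\kappa+\ve\,\mathrm{Id}$. Also $E|U-\Delta_{j+1}M|\le\sqrt{2d\ve}$. Removing $\ve\,\mathrm{Id}$ from the covariance changes the mean of a $1$-Lipschitz function by at most $\sqrt{d\ve}$. Therefore
\[
\big|E[v_{j+1}(\Xi_{j+1},M^{(j+1)})]-E[w_j(\Xi_{j+1},M^{(j)})]\big|\le3\lip(g)\sqrt{d\ve}.
\]
Summing over $j$ proves the lemma.
\end{proof}

Call $P\in\cM$ \emph{stepwise} if, for some grid and each $j<J$, the path $\qv B_{\cdot\wedge s_{j+1}}$ is a.s.\ a countably valued Borel function of $B^{(j)}$. The exponential martingale just used shows that, given $\cF_{s_j}$, the process $B$ then has independent Gaussian increments on $[s_j,s_{j+1}]$, with the covariances prescribed by this function. So these functions determine $P$. Any $P'\in\cM$ with $P'\ll P$ is stepwise with the same functions, and hence equals $P$. Thus \emph{stepwise laws are extremal}. The same description gives, by induction over the grid,
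\begin{equation}\label{dom}
P(\,\cdot\,\cap\{\qv B=a\})\le\gamma_a\quad\text{for all }a\in\A .
\end{equation}

\begin{prop}\label{stepwise}
Every $\cP(C)$ is the closed convex hull of the stepwise laws that it contains. In particular, {\normalfont(d)} implies {\normalfont(c)}.
\end{prop}

\begin{proof}
Let $(M,Y)$ be a solution, let $g\in\Cb$ use only dyadic times, and let $\ve>0$. Proposition~\ref{advance} provides $\delta>0$ and a $\{\cG'_t\}$-martingale $M'$ with
\begin{equation}\label{adv}
\qv{M'}=\qv M,\qquad\cG_{(t+\delta)\wedge1}\subset\cG'_t,\qquad E[g(M)]\le E[g(M')]+\ve .
\end{equation}
Choose a grid of mesh at most $\delta$ that contains the times used by $g$.

Let $\T_0$ be a point. For $j\ge1$, let $\T_j$ be the image of $C$ under
\[
\pi_j(y,a)=\big((y_i)_{\tau_i\le s_j},\,a_{\cdot\wedge s_j}\big),
\]
and put $\kappa(\pi_j(y,a))=\Delta_ja$. Let $\suc(z)$ consist of the elements of the next level that extend $z$. By \eqref{adv}, $\Xi_{j+1}=\pi_{j+1}(Y,\qv M)$ is $\cG'_{s_j}$-measurable. Lemma~\ref{tree}, with zero error, gives $E[g(M')]\le v_0$.

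Let $\eta>0$, and partition each $(\R^d)^j$ into countably many Borel cells of diameter at most $\eta$. For each $z\in\T_j$ and each cell, choose a maximizer $z'\in\suc(z)$ of $w_j(\cdot,x)$ at one point $x$ of the cell. Construct a martingale $M''$ as follows. At time $s_j$, move from the current node to the successor chosen for the cell containing $M''^{(j)}$. On $[s_j,s_{j+1}]$, use fresh independent Gaussian increments with the quadratic variation prescribed by that successor.

The final node belongs to $\T_J=C$, its $\A$-component is $\qv{M''}$, and each $y_i$ is fixed no later than $\tau_i$. So the law of $M''$ is a stepwise member of $\cP(C)$. For this process $r_j\le2\lip(g)\eta$, and Lemma~\ref{tree} gives
\[
E[g(M'')]\ge v_0-2J\lip(g)\eta\ge E[g(M)]-\ve-2J\lip(g)\eta .
\]
Let $\eta\to0$ and then $\ve\to0$, and apply \eqref{sep} and Lemma~\ref{PC}.
\end{proof}

\begin{prop}
Condition {\normalfont(c)} implies {\normalfont(d)}.
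\end{prop}

\begin{proof}
\emph{Step 1: construction of $C$.} Fix $n,m\ge1$ and $J=2^n$. Choose a finite set $\Sigma_m$ of nonnegative definite matrices, and a Borel map $q$ that sends each nonnegative definite matrix of trace at most $\Lambda$ to an element of $\Sigma_m$ within distance $1/m$. Define finite sets backward by
\[
\T_J=\Sigma_m,\qquad\T_j=\Sigma_m\times\{\text{nonempty subsets of }\T_{j+1}\}\quad(1\le j<J).
\]
Let $\kappa(z)$ be the first component of $z$, and $\suc(z)$ the second. For an extremal $P\in\cP$, define $\cF_{s_j}$-measurable labels $\ell_j$ by $\ell_J=q(\Delta_J\qv B)$ and
\[
\ell_j=\Big(q(\Delta_j\qv B),\ \{z\in\T_{j+1}:P(\ell_{j+1}=z\,|\,\cF_{s_j})>0\}\Big)\quad(1\le j<J).
\]
Put $\ell_0=\{z\in\T_1:P(\ell_1=z)>0\}$. Let $\T_0$ be the finite collection of all sets $\ell_0$ that arise from extremal laws in $\cP$, with $\suc(z)=z$ for $z\in\T_0$. Almost surely, the sequence $z_j=\ell_j$ and the path $a=\qv B$ satisfy
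\begin{equation}\label{rule}
z_{j+1}\in\suc(z_j),\qquad\|\Delta_{j+1}a-\kappa(z_{j+1})\|\le1/m\qquad(0\le j<J).
\end{equation}

We take one decision for each triple $(n,m,j)$ with $0\le j\le2^n$. It has values in the corresponding $\T_j$ and deadline $j2^{-n}$. Let $C$ be the set of pairs $(y,a)$ with $a\in K$ such that $z_j=y_{(n,m,j)}$ satisfies \eqref{rule} for all $n$ and $m$. This set is compact. The labels show that every extremal law in $\cP$ belongs to $\cP(C)$. By (c) and Lemma~\ref{PC}, $\cP\subset\cP(C)$.

\emph{Step 2: the value of each tree is almost attained in $\cP$.} Fix $n$ and $m$, and let $g\in\Cb$ depend only on $B^{(J)}$. We claim that
\begin{equation}\label{value}
\max_{z\in\T_0}v_0(z)\le\E[g]+3J\lip(g)\sqrt{d/m}.
\end{equation}
Given $z\in\T_0$, choose an extremal $P\in\cP$ with $\ell_0=z$. We define $\cF_{s_j}$-measurable probability densities $Z_j$ recursively, starting from $Z_0=1$.

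Given $Z_j$, let $\bar B^{(j)}$ be an $\cF_{s_j}$-measurable version of the values at $s_1,\dots,s_j$ of the martingale part of $B$ under $Z_jP$. Let $\Xi_{j+1}$ be the first maximizer of $w_j(\cdot,\bar B^{(j)})$ on $\suc(\ell_j)$, for a fixed ordering of $\T_{j+1}$. It is $\cF_{s_j}$-measurable. Put
\[
Z_{j+1}=Z_j\,\frac{\one_{\{\ell_{j+1}=\Xi_{j+1}\}}}{P(\ell_{j+1}=\Xi_{j+1}\,|\,\cF_{s_j})}.
\]
The denominator is a.s.\ positive by the definition of $\ell_j$, and $E_P[Z_{j+1}|\cF_{s_j}]=Z_j$. Thus $Q=Z_JP$ agrees with $Z_jP$ on $\cF_{s_j}$. Consequently, the martingale part $\bar B$ of $B$ under $Q$ has the values $\bar B^{(j)}$ used at step $j$.

Under $Q$ we have $\ell_j=\Xi_j$ for all $j$, where $\Xi_0=z$. By \eqref{rule}, Lemma~\ref{tree} applies to $\bar B$ with error $1/m$, and all $r_j$ vanish. Hence
\[
v_0(z)\le E_Q[g(\bar B)]+3J\lip(g)\sqrt{d/m}.
\]
By Lemma~\ref{extremal}(ii), $E_Q[g(\bar B)]\le\E[g]$. This proves \eqref{value}.

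\emph{Step 3: $\cP(C)\subset\cP$.} Let $(M,Y)$ be a solution of $C$, let $g\in\Cb$ use only dyadic times, and let $\ve>0$. Choose $M'$ and $\delta$ as in \eqref{adv}. Fix $n$ such that the grid has mesh at most $\delta$ and contains the times used by $g$. For every $m$, the variable $Y_{(n,m,j+1)}$ is $\cG'_{s_j}$-measurable. Lemma~\ref{tree} and \eqref{value} give
\[
E[g(M')]\le\max_{z\in\T_0}v_0(z)+3J\lip(g)\sqrt{d/m}\le\E[g]+6J\lip(g)\sqrt{d/m}.
\]
Since $J$ does not depend on $m$, we may let $m\to\infty$ and then $\ve\to0$. We obtain $E[g(M)]\le\E[g]$, and \eqref{sep} shows that the law of $M$ belongs to $\cP$.
\end{proof}

Apart from Proposition~\ref{advance}, whose proof uses nothing from this section, the proof of Theorem~\ref{tmain} is now complete.

\section{Applications}\label{s4}

We begin by recovering the theorem of Osuka and Gao.

\begin{cor}
The representation holds for $\cP(K)$, for every nonempty compact $K\subset\A$. In particular, it holds for every $G$-expectation, degenerate or not.
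\end{cor}

\begin{proof}
The first assertion is a case of (d)$\Rightarrow$(b). Write $G(A)=\frac12\max_{\sigma\in\Sigma}\tr[A\sigma]$, where $\Sigma$ is a compact convex set of nonnegative definite matrices. Let $K$ be the compact set of $a\in\A$ with $a_t-a_s\in(t-s)\Sigma$ for all $s<t$. On its domain, $G$-expectation is the upper expectation of $\cP(K)$, by \cite{DHP} and \cite[Remark~3.6]{DNS}.
\end{proof}

The class $(M_G^2(0,1))^d$ used in \cite{Osuka,Gao} contains $\cS$, and each of its elements has a version in $\cU(P)$ for every $P\in\cP(K)$. So the supremum in their formula lies between $V_{\cS}(f)$ and $V(f)$.

\begin{cor}\label{single}
A single law $P\in\cM$ satisfies the representation if and only if $P=\gamma_a$ for some $a\in\A$.
\end{cor}

\begin{proof}
If $\{P\}=\cP(C)$, use \eqref{gauss}. Conversely, $\{\gamma_a\}=\cP(\{a\})$ by L\'evy's theorem.
\end{proof}

Call $\cP$ \emph{saturated} if it contains every $P'\in\cM$ that is absolutely continuous with respect to one of its members. This is the case whenever $\cP$ consists of all martingale laws satisfying a given almost sure condition, such as a path-dependent bound on the volatility.

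\begin{cor}\label{sat}
A saturated family satisfies the representation if and only if it equals $\cP(K)$ for a compact $K\subset\A$.
\end{cor}

\begin{proof}
Suppose that $\cP=\cP(C)$ is saturated, and let $K$ be the projection of $C$ on $\A$. Clearly $\cP\subset\cP(K)$. Let $P\in\cP(K)$ be stepwise, and let $(a^k)_{k\ge1}$ be a sequence in $K$ that contains all values of $\qv B$ under $P$. By \eqref{gauss}, the mixture $\sum_k2^{-k}\gamma_{a^k}$ belongs to $\cP$. By \eqref{dom}, $P$ is absolutely continuous with respect to it, so $P\in\cP$. Proposition~\ref{stepwise} now gives $\cP(K)\subset\cP$. The converse is part of Theorem~\ref{tmain}.
\end{proof}

\begin{rem}\label{state}
Let $d=1$, and let $l\le u$ be bounded continuous functions with $\inf l>0$. Let $\cP$ consist of the laws in $\cM$ with
\[
\int_s^tl(B_r)\,dr\le\qv B_t-\qv B_s\le\int_s^tu(B_r)\,dr\qquad(s<t).
\]
This family is convex and saturated, and it is compact by the argument of Lemma~\ref{PC}. It satisfies the representation only if $l$ and $u$ are constant, that is, only if $B$ is a $G$-Brownian motion.

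Indeed, suppose $\cP=\cP(K)$ and $a\in K$. Then $\gamma_a$ belongs to $\cP$ and has full support in $\Omega$, which forces $\sup l\le\dot a\le\inf u$ a.e. On the other hand, $\cP$ contains the laws of the driftless diffusions with coefficients $\sqrt l$ and $\sqrt u$, and these reach every level with positive probability.
\end{rem}

\begin{rem}
Neither half of (c) can be omitted, and neither can the decisions in (d). Take $d=1$, $a_t=t$ and $b_t=t+(t-\frac12)^+$. Let $P_*$ be the stepwise law with $\qv B=a$ if $B_{1/2}>0$, and $\qv B=b$ otherwise. The family $\{\frac12(\gamma_a+\gamma_b)\}$ is invariant, and the family $\{P_*\}$ consists of an extremal law. By Corollary~\ref{single}, both fail the representation. The segment joining $\gamma_a$ and $\gamma_b$ satisfies it, being $\cP(C)$ for one decision with deadline $0$. This segment is not of the form $\cP(K)$, since it omits $P_*$.
\end{rem}

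Finally, the derivation of the Laplace principle in \cite[Section~4]{Osuka} carries over to every family in Theorem~\ref{tmain}. The limit does not depend on the deadlines.

\begin{cor}
Let $\cP=\cP(C)$, and let $K$ be the projection of $C$ on $\A$. For bounded Lipschitz $\Phi:\Omega\to\R$ and $\ve>0$,
\[
\left|\ve\log\E\big[e^{\Phi(\sqrt\ve B)/\ve}\big]-\sup_{a\in K,\ \eta}\Big\{\Phi\Big(\int_0^\cdot da_s\,\eta_s\Big)-\frac12\int_0^1\eta_s\cdot(da_s\,\eta_s)\Big\}\right|\le2\lip(\Phi)\sqrt{\Lambda\ve},
\]
where $\eta$ runs over deterministic step functions.
\end{cor}

\begin{proof}
Polygonal approximation and tightness show that $\Phi(\sqrt\ve B)\in\cL$. By (b) and a rescaling of $h$, the first term equals
\[
\sup_{h\in\cS}\E\Big[\Phi\Big(\sqrt\ve B+\int_0^\cdot d\qv B_s\,h_s\Big)-\frac12\Gamma(h)\Big].
\]
Deleting $\sqrt\ve B$ changes this by at most $\lip(\Phi)\sqrt\ve\,\E\|B\|\le2\lip(\Phi)\sqrt{\Lambda\ve}$. The resulting integrand is q.s.\ at most the deterministic supremum. The reverse bound follows by using $\gamma_a$ and $h=\eta$.
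\end{proof}

\section{An anticipation result}\label{s5}

We close with the approximation used in \eqref{adv}.

\begin{prop}\label{advance}
Let $M$ be a continuous $\{\cG_t\}$-martingale whose quadratic variation lies a.s.\ in a compact set $K\subset\A$, and let $\ve>0$. There exist $\delta>0$ and, on an extension of the probability space, a filtration $\{\cG'_t\}$ and a continuous $\{\cG'_t\}$-martingale $M'$ such that
\[
\qv{M'}=\qv M,\qquad\cG_{(t+\delta)\wedge1}\subset\cG'_t\quad(0\le t\le1),\qquad E\|M'-M\|\le\ve .
\]
\end{prop}

\begin{proof}
We may assume the usual conditions. Extend $M$ and $\{\cG_t\}$ as constants after time $1$. The clock $\rho_t=t+\tr\qv M_t$ is continuous and strictly increasing, and $\rho^{-1}_u$ is a stopping time for each $u$. Put
\[
\widetilde M_u=M_{\rho_u^{-1}},\qquad\widetilde{\cG}_u=\cG_{\rho_u^{-1}} .
\]
Then $\widetilde M$ is a continuous $\{\widetilde{\cG}_u\}$-martingale. The trace of its quadratic variation is $1$-Lipschitz and is constant after time $1+\Lambda$. So $\qv{\widetilde M}_u=\int_0^u\sigma_v^2\,dv$ for a bounded, predictable, symmetric matrix process $\sigma$ that vanishes after time $1+\Lambda$. After enlarging the space and the filtration $\{\widetilde{\cG}_u\}$ by an independent Brownian motion, we have $\widetilde M_u=\int_0^u\sigma_v\,dW_v$ for a $\{\widetilde{\cG}_u\}$-Brownian motion $W$ \cite[Theorem~3.4.2]{KS}.

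Put $\sigma_v=0$ for $v<0$. For $\eta>0$, define
\[
N_u=\int_0^{u+\eta}\sigma_{v-\eta}\,dW_v,\qquad M'_t=N_{\rho_t},\qquad\cG'_t=\widetilde{\cG}_{\rho_t+\eta} .
\]
The process $N$ starts at $0$, is a $\{\widetilde{\cG}_{u+\eta}\}$-martingale, and satisfies $\qv N=\qv{\widetilde M}$. Each $\rho_t$ is a bounded stopping time of $\{\widetilde{\cG}_u\}$. Hence $M'$ is a continuous $\{\cG'_t\}$-martingale, and $\qv{M'}_t=\qv{\widetilde M}_{\rho_t}=\qv M_t$.

Since $K$ is equicontinuous, there is a deterministic $\delta>0$ with $\rho_{t+\delta}\le\rho_t+\eta$ for all $t$, almost surely. Therefore
\[
\cG_{t+\delta}\subset\widetilde{\cG}_{\rho_{t+\delta}}\subset\cG'_t .
\]
Finally,
\[
\|M'-M\|\le\sup_u|N_u-\widetilde M_{u+\eta}|+\sup_u|\widetilde M_{u+\eta}-\widetilde M_u| .
\]
By Doob's inequality, the mean square of the first term is at most
\[
4E\int_0^\infty\tr\big[(\sigma_{v-\eta}-\sigma_v)^2\big]\,dv .
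\]
This tends to $0$ as $\eta\to0$, by the continuity of translations in $L^2$ and bounded convergence. The second term tends to $0$ almost surely and is dominated by $2\|M\|$. It remains to choose $\eta$ small enough.
\end{proof}

\end{document}
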